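\documentclass[12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\A}{\mathcal A}
\newcommand{\C}{\mathcal C}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\LL}{\mathcal L}
\newcommand{\U}{\mathcal U}
\newcommand{\W}{\mathcal W}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\col}{\operatorname{col}}
\newcommand{\syl}{\operatorname{syl}}
\newcommand{\Area}{\operatorname{Area}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Prob}{\mathrm{Pr}}
\newtheorem{thm}{Theorem}
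\newtheorem{lemma}[thm]{Lemma}

\title{Planar $3$-webs in punctured domains\\ and their scaling limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We extend the Kenyon--Shi formula for reduced web probabilities in the triple-dimer model to domains with any number of punctures, and prove that the resulting law has a scaling limit. On Temperleyan subgraphs of the square grid it converges in total variation, at a polynomial rate, to a conformally invariant law with Gaussian tails. The limiting probabilities are the web coefficients of an explicit twisted boundary measurement determinant.
\end{abstract}

\section{Introduction}

Three dimer covers of a planar bipartite graph superimpose to form a trivalent network, a \emph{$3$-web}. Skein relations remove its loops, bigons and squares and leave a random \emph{reduced} web. For a graph in a disk with boundary nodes, Kenyon and Shi \cite{KS} expressed the law of this reduced web through the boundary measurement matrix, extending the double-dimer results of \cite{KW}. The underlying algebra was developed by Lam \cite{Lam} and, in all ranks, by Fraser, Lam and Le \cite{FLL}. Lafay, Le and Roussillon \cite{LLR} identified the scaling limits of these probabilities in terms of $W_3$ conformal blocks.

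In a disk the reduced web takes finitely many values and records only how the nodes are joined. To see the interior one marks $k$ points, the \emph{punctures}, and allows no reduction of a face containing one. For double dimers this idea is due to Kenyon \cite{K14}. Dub\'edat \cite{Dub} proved convergence of the associated $\SL_2$ determinants, and Basok and Chelkak \cite{BC} deduced convergence of the probabilities; see \cite{OAI} for convergence of the loops as curves. For triple dimers, Douglas, Kenyon and Shi \cite{DKS} showed that the probabilities are encoded in an $\SL_3$ determinant, and treated the annulus and the pair of pants. We know of no earlier scaling limit, or tightness result, for general $k$.

Our main result, Theorem \ref{main}, gives the scaling limit for any number of nodes and punctures, in any position. The case $k=0$ contains the limits found in \cite{KS}. We work with Temperleyan domains having a straight piece of boundary. The theorem concerns the topological type of the reduced web; we do not prove convergence of webs as subsets of the plane.

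As an illustration, take one node of each type and one puncture. Let $\omega$ be the harmonic measure, from the puncture, of the boundary interval between the nodes. The reduced web is an arc parallel to this interval, an arc with a bigon around the puncture, or an arc passing on the far side. The limiting probabilities are
\be\label{three}\frac{(1-\omega)(2-\omega)}2,\qquad \omega(1-\omega),\qquad \frac{\omega(1+\omega)}2.\ee

The proof has to overcome a difficulty absent for $\SL_2$. In \cite{BC} the changes of basis in degree $j$ cost $C^j$, so superexponential decay of coefficients suffices. A reduced $3$-web of degree $j$ can contain a honeycomb with order $j^2$ vertices, whose number of colorings is exponential in $j^2$ \cite{Bax}. We must therefore compare two Gaussian rates, and constants matter. We measure a connection $\rho$ by the least area $\A(\rho)$ of a conformal metric whose lengths dominate its logarithmic monodromies. Theorem \ref{growth} shows that the dimer determinant grows at most like $e^{1.58\A}$. Theorem \ref{coeff} shows that expansion in reduced webs is a bounded operation on functions of growth $e^{1.6\A}$. Together they turn convergence near the trivial connection into convergence of all probabilities. The use of unipotent monodromies comes from \cite{Dub}, and the use of an $L^2$ extension theorem to leave the unipotent variety comes from \cite{BC}.

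\section{Definitions and background}

\subsection{The graph}\label{graph}

Let $\Omega$ be either the upper half plane $\HH$, with $I=\R$, or a bounded simply connected subdomain of $\HH$ which agrees with $\HH$ near an open interval $I\subset\R$. Fix distinct punctures $z_1,\dots,z_k\in\Omega$.

A vertex $\eps(x+iy)$ of $\eps\Z^2$ is in $B_0$ if $x,y$ are even, and in $B_1$ if they are odd. These vertices are black and the others are white. A \emph{Temperleyan graph} $\G$ consists of the vertices strictly inside a simple closed path of $2\eps\Z^2$, less one $B_1$-vertex next to the path, the \emph{root}.

For bounded $\Omega$, the path stays within $O(\eps)$ of $\partial\Omega$. It bounds a subdomain of $\Omega$ whose closure eventually contains each compact subset of $\Omega\cup I$. The root is within $O(\eps)$ of a point $x_*\in I$, and we put $L=\eps^{-3}$. For $\Omega=\HH$ we use the box $[-L\eps,L\eps]\times[0,L\eps]$, with $L\ge\eps^{-3}$ even and the root in a top corner, and we put $x_*=\infty$. The half-plane model is the limit $L\to\infty$.

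Move each puncture to the center of a nearest face. Attach $n\ge0$ white \emph{nodes}, as pendant vertices, to black vertices $b_i$ of the bottom row, and $n$ black nodes to white vertices $w_i$ of that row. Here $b_i,w_i$ are within $O(\eps)$ of points $x_i,y_i\in I\setminus\{x_*\}$. Fix a coloring $c$ of the nodes by $\{1,2,3\}$ which uses each color equally often on the two types. The points are distinct, except that nodes of the same type and different colors may be attached to the same vertex. Three nodes at one vertex in effect delete it, so boundary conditions with unequal numbers of white and black nodes are included.

The letter $C$ denotes constants which depend only on fixed data, and $\eps$ is always small.

\subsection{Webs, skein relations and reduced web classes}

We follow the conventions of \cite{KS}. A \emph{multiweb} is a multiset of edges with degree $1$ at the nodes and $3$ elsewhere. It determines a planar bipartite trivalent web in the punctured domain. Let $\col(w)$ be the number of edge $3$-colorings of a web $w$, and $\col_c(w)$ the number with node colors $c$.

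The skein relations apply to interior faces which are disks without punctures. They replace a loop by a factor $3$, a bigon by a strand and a factor $2$, and a square by the sum of its two smoothings. We also replace a small loop around a single puncture by a factor $3$. All four relations preserve $\col_c$. A web is \emph{reduced} if none applies.

Let $\Lambda$ be the set of reduced webs, up to isotopy and reordering of parallel loops. By Sikora and Westbury \cite{SW}, the webs to which the first three relations do not apply form a basis modulo these three relations. Adding a small loop around a puncture maps this basis into itself. So $\Lambda$ is a basis of the space $\mathcal S$ of webs modulo all four relations. Write $m=\sum_\lambda C_\lambda(m)\lambda$, with $C_\lambda(m)\ge0$. As in \cite{KS}, the law of the \emph{random reduction} of a uniform triple dimer cover with node colors $c$ is
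$$\Prob_\eps(\lambda)=\frac{\sum_m C_\lambda(m)\col_c(\lambda)}{\sum_m\col_c(m)}.$$

\subsection{Connections and traces}

Choose disjoint \emph{zippers} $\zeta_j$: axis-parallel polygonal arcs in $\Omega$ from $I$ to $z_j$, avoiding the nodes and $x_*$. On the grid they run through face centers. Let $|\lambda|$ be the least number of times a web in the class $\lambda$ crosses the zippers. Skein relations only delete edges, so they do not increase this number.

The fundamental group is the free group $F_k$ on generators $a_j$ dual to the zippers. Let $\U$ be the variety of unipotent $3\times3$ complex matrices. A point $\rho=(A_1,\dots,A_k)\in\U^k$ is a representation of $F_k$. It defines a connection, with transport $A_j$ across $\zeta_j$ from left to right. We write $A_j=1+N_j$, so that $N_j^3=0$.

Orient edges from black to white. The trace $\Tr_w(\rho)$ of a web \cite{Sik,DKS} is multilinear in vectors $v_i$ at the black nodes and covectors $\xi_i$ at the white nodes. Let $\F$ be the space of $\SL_3$-invariant functions which are polynomial in $\rho\in\U^k$ and multilinear in the $v_i,\xi_i$. For $f\in\F$, let $|f(\rho)|$ be the maximum over unit $v_i,\xi_i$. Let $f(c)$ be the value at $\rho=1$ and the basis vectors given by $c$.

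For planar $w$ we have $\Tr_w(c)=\pm\col_c(w)$, with a sign depending only on $c$ \cite[Lemma 1]{KS}. A crossing equals two parallel strands minus a double-Y; this is the \emph{basic skein relation}.

The next lemma is a variant of a theorem of Sikora \cite{Sik}; compare \cite{BC} for $\SL_2$.

\begin{lemma}\label{basis} The traces $\Tr_\lambda$, $\lambda\in\Lambda$, form a basis of $\F$.\end{lemma}

\begin{proof}
Let $F$ be a multihomogeneous invariant polynomial in $k$ arbitrary matrices, multilinear in the $v_i,\xi_i$. It is represented by an invariant tensor, hence by Kuperberg's theorem \cite{Kup} by an element of the web space of the slit domain. Joining the slots of $A_j$ across $\zeta_j$ gives $\iota(F)\in\mathcal S$. This does not depend on the representing tensor, since permutations of strands slide across a zipper. Its trace is $F|_{\U^k}$, so the traces span $\F$.

The map $\iota$ is onto. Indeed a strand crossing a zipper backwards equals one half of a bigon whose two edges cross forwards.

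It remains to show that $\iota(F)=0$ if $F$ vanishes on $\U^k$. By Kostant \cite{Kos} the ideal of $\U^k$ is generated by the functions $\tr\wedge^iA_j-\binom3i$, $i=1,2,3$. After averaging over $\mathrm{SU}(3)$, $F$ is a combination of these with invariant coefficients. Multiplying by $\tr\wedge^iA_j$ adds, close to $z_j$, a loop, a reversed loop, or $\frac16$ of a contractible theta web. In $\mathcal S$ these equal $3,3,1$.
\end{proof}

We write $f=\sum_\lambda P_\lambda(f)\Tr_\lambda$ and define
$$\|f\|_\kappa=\sum_{\lambda\in\Lambda}|P_\lambda(f)|\col(\lambda)\,e^{\kappa|\lambda|^2}.$$
Since the skein relations have positive coefficients, a planar web $w$ with at most $p$ zipper crossings satisfies
\be\label{planarnorm}\|\Tr_w\|_\kappa\le\col(w)e^{\kappa p^2}.\ee
For the same reason, forgetting a puncture by setting $A_j=1$ does not increase $\|\cdot\|_\kappa$. So in the proofs we may add punctures and assume $k\ge3$.

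\subsection{Kasteleyn matrix and boundary measurement matrix}

Let $K(w,b)=(b-w)/\eps$ for adjacent vertices of $\G$, not counting the nodes, and let $G=K^{-1}$. Let $K(\rho)$ be the block matrix obtained by multiplying each entry by the transport from $b$ to $w$. Border it by columns $\delta_{w_j}v_j$ and rows $\xi_i\delta_{b_i}$, and set
\be\label{Zdef}Z_\eps(\rho)=\frac{(-\eps)^{-n}}{\det K(1)}\det\begin{pmatrix}K(\rho)&v\\ \xi&0\end{pmatrix}=\tau_\eps(\rho)\det\big(\xi_iX^\eps_{ij}(\rho)v_j\big).\ee
Here $\tau_\eps=\det K(\rho)/\det K(1)$, and $X^\eps_{ij}=\eps^{-1}K(\rho)^{-1}(b_i,w_j)$ is the \emph{twisted boundary measurement matrix}.

\begin{lemma}\label{finite} We have $\Prob_\eps(\lambda)=P_\lambda(Z_\eps)\Tr_\lambda(c)/Z_\eps(c)$.\end{lemma}

\begin{proof}
Grouping the terms of the determinant by multiweb, as in \cite{DKS,KO}, gives $Z_\eps=\sum_m\alpha_m\Tr_m$ with constants $\alpha_m$. At $\rho=1$ and colors $c$, the determinant is a product of three Kasteleyn determinants of $\G$ with some outer vertices deleted. Its nonzero terms, one for each colored multiweb, are therefore equal. So $\alpha_m$ is the same for all $m$ with $\col_c(m)>0$. Only these $m$ contribute to a class with $\col_c(\lambda)>0$.
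\end{proof}

When $k=0$, expanding the last determinant in (\ref{Zdef}) over pairings gives the formula of \cite{KS}.

\section{The limiting determinant}

\subsection{The coupling function}

Let $\psi:\Omega\to\HH$ be conformal with $\psi(x_*)=\infty$; it is the identity if $\Omega=\HH$. Put $\eta_v=1$ on odd rows, which include the bottom row, and $\eta_v=-1$ on even rows. The following is a quantitative form of a result of Kenyon \cite{K00}.

\begin{lemma}\label{coupling}
There is $\alpha>0$ such that, for $b,w$ in a compact subset of $\Omega\cup I\setminus\{x_*\}$,
$$G(b,w)=\frac\eps{2\pi}\big(\Phi+\eta_b\eta_w\overline\Phi\big)+O\Big(\eps^{1+\alpha}+\frac{\eps^2}{|b-w|^2}\Big),$$
where
$$\Phi=\frac{\psi'(w)}{\psi(b)-\psi(w)}+\frac{\eta_w\overline{\psi'(w)}}{\psi(b)-\overline{\psi(w)}}.$$
For $\Omega=\HH$, $G$ is within $C\log L/L$ of a kernel independent of $L$.
\end{lemma}

\begin{proof}
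The full-plane kernel $G_0$ has this form with $\Phi=1/(b-w)$ and error $O(\eps^2/|b-w|^2)$ \cite{K00}. It satisfies $G_0(\bar b,\bar w)=\eta_b\eta_wG_0(b,w)$, so $G_\HH=G_0(b,w)+\eta_wG_0(b,\bar w)$ vanishes for real $b$. Extend $G$ by zero to the boundary path and the root, and let $h=(G-G_\HH)(\cdot,w)$. Then $Kh=0$. Thus $h$ is harmonic on $B_0$, and its increments there determine those on $B_1$.

In the box, $h$ vanishes on $\R$ and is $O(1/L)$ on the other sides and at the root. Its increments at $j$ steps from those sides are $O(1/(Lj))$. Summing from the root gives $h=O(\log L/L)$.

For bounded $\Omega$ let $h_0$ be the difference of the two main terms, which has no pole. On $B_0$, the functions $h/\eps$ and $h_0/\eps$ solve discrete and continuous Dirichlet problems with the same Lipschitz data, up to $O(\eps)$. By the Beurling estimates \cite{LaL} they agree to $O(\eps^\alpha)$ within distance $\eps^{1/4}$ of the boundary. Further inside, the discrete Laplacian of $h_0/\eps$ is $O(\eps^3)$. So $h-h_0=O(\eps^{1+\alpha})$ on $B_0$. By reflection in $I$, its increments are $O(\eps^{2+\alpha})$ on compact subsets of $\Omega\cup I$. At the root $h-h_0=O(\eps^2)$, and summing from there gives the estimate on $B_1$.
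\end{proof}

\subsection{Convergence near the trivial connection}

Let $\zeta_j'$ be a second zipper to $z_j$, just to the right of $\zeta_j$ and arriving from a different direction. Let $\Gamma_j$ be the union of $\psi(\zeta_j)$ and its mirror image, oriented from $\overline{\psi(z_j)}$ to $\psi(z_j)$. Define $\Gamma_j'$ likewise. Put
$$\mathsf C_jf(z)=\frac1{2\pi i}\int_{\Gamma_j}\frac{f(u)\,du}{u-z},\qquad \mathsf T_j=N_j\mathsf C_j-N_j^2\mathsf C_j\mathsf C_j',$$
where $\mathsf C_j'$ uses $\Gamma_j'$. For small $N_j$ define
\begin{align*}
\log\tau&=\sum_{p\ge2}\frac{(-1)^{p-1}}p\sum_{j_1\ne j_2\ne\dots\ne j_p\ne j_1}\tr(\mathsf T_{j_1}\cdots\mathsf T_{j_p}),\\
X(x,y)&=\frac2\pi\sum_{p\ge0}(-1)^p\sum_{j_1\ne j_2\ne\dots\ne j_p}\Big(\mathsf T_{j_1}\cdots\mathsf T_{j_p}\frac1{\,\cdot\,-y}\Big)(x).
\end{align*}
Only consecutive indices are required to differ, and the trace is the cyclic contour integral. Finally let
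\be\label{Zlim}Z(\rho)=\tau(\rho)\det\Big(\psi'(y_j)\,\xi_iX(\psi(x_i),\psi(y_j))v_j\Big).\ee
The number $Z(c)$ is a nonzero multiple of a product of three Cauchy determinants, so it is nonzero.

By Cauchy's theorem the contours may be deformed. A real M\"obius map $h$ satisfies $h(u)-h(z)=\sqrt{h'(u)}\sqrt{h'(z)}(u-z)$. So $h$ preserves $\tau$ and changes $Z$ only by a constant factor.

\begin{lemma}\label{local}
There is $\alpha>0$ such that $|Z_\eps-Z|\le C\eps^\alpha$ on a fixed neighborhood of $\rho=1$. For $\Omega=\HH$, increasing $L$ changes $Z_\eps$ there by at most $CL^{-1/2}$.
\end{lemma}

\begin{proof}
Let $Q_j^+$ and $Q_j^-$ be the parts of $K$ on edges crossing $\zeta_j$ forwards and backwards, and let $Q_j=Q_j^+-Q_j^-$. Define $Q'_j$ from $\zeta_j'$. Then $K(\rho)=K(1)+\sum_jE_j$ with $E_j=Q_jN_j+Q_j^-N_j^2$. By nilpotency $\det(1+GE_j)=1$, and
$$T_j:=E_j(1+GE_j)^{-1}=Q_jN_j+(Q_j^--Q_jGQ_j)N_j^2.$$
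Hence $\tau_\eps$ is the determinant of the $k\times k$ block matrix with identity blocks on the diagonal and blocks $GT_j$ elsewhere in column $j$. Expanding its logarithm and its inverse gives the two series above for $\tau_\eps$ and $X^\eps$. In them $GT_j$ replaces $\mathsf T_j$, and $\eps^{-1}G(\cdot,w_j)$ replaces the initial Cauchy kernel.

Let $1_U$ be the indicator of the region between $\zeta_j$ and $\zeta_j'$. Then $1_UK-K1_U=Q_j-Q_j'$ and $Q_j1_U=-Q_j^-$. Therefore
$$Q_j^--Q_jGQ_j=-Q_jGQ_j'-Q_jG1_UK.$$
In both series $T_j$ is followed by a factor $G(\cdot,w)$ with $w\notin U$, so the last term drops out.

A term of order $p$ is now a sum over at most $2p$ zipper edges. Its only singular factors join $\zeta_j$ to $\zeta_j'$, and they are integrable. Insert Lemma \ref{coupling}. Along a straight piece of zipper with step $dz$ we have $\eps Q_j=i\,dz$ and $\eps\eta_w\eta_bQ_j=-i\,d\bar z$, while $\eta_wQ_j$ and $\eta_bQ_j$ alternate in sign. The first two cases give Riemann sums for the two halves of $\Gamma_j$, and the others cancel in pairs. The discretization error for each variable is $O(\eps\log\frac1\eps)$. At each node both halves contribute, giving the factor $4/2\pi$.

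So the term is at most $(C\max\|N_j\|)^p$, and differs from its limit by $\eps^\alpha$ times such a bound. Summing proves the first claim. For the second, each entry of $G$ changes by at most $C\log L/L\le C\eps L^{-1/2}$.
\end{proof}

\subsection{Main result}

\begin{thm}\label{main}
For any domain, nodes, colors and punctures as in Section \ref{graph}, there are $\alpha,\kappa,C>0$ and a probability measure $\Prob$ on $\Lambda$ such that
$$\sum_{\lambda\in\Lambda}e^{\kappa|\lambda|^2}\,|\Prob_\eps(\lambda)-\Prob(\lambda)|\le C\eps^\alpha,\qquad\sum_{\lambda\in\Lambda}e^{\kappa|\lambda|^2}\Prob(\lambda)\le C.$$
The measure $\Prob$ is conformally invariant and independent of the root. The function $Z$ of (\ref{Zlim}) continues analytically to $\U^k$, and
$$\Prob(\lambda)=\frac{P_\lambda(Z)\Tr_\lambda(c)}{Z(c)}.$$
\end{thm}

In general $Z$ is not a polynomial. Here $P_\lambda$ is extended to it by continuity in the weighted supremum norm of Theorem \ref{coeff}. The proof is in Section \ref{limit}.

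\subsection{Example}

Let $k=n=1$ and $\Omega=\HH$, with the zipper starting outside the interval between the nodes $x,y$. Then $\tau=1$. Put $u=\mathsf C_11(y)-\mathsf C_11$. Comparing jumps across $\Gamma_1$ gives
$$X(x,y)=\frac2\pi\cdot\frac{1+u(x)N_1+\binom{u(x)}2N_1^2}{x-y}=\frac{2A^\omega}{\pi(x-y)},$$
where $A=A_1^{\pm1}$ is the transport along the far arc. The three reduced webs have traces $\xi v$, $\xi(3-A^{-1})v$ and $\xi Av$, and
$$A^\omega=\frac{(1-\omega)(2-\omega)}2+\frac{\omega(1-\omega)}2(3-A^{-1})+\frac{\omega(1+\omega)}2A.$$
The bigon has two colorings, which gives (\ref{three}).

\section{Metrics and monodromies}\label{metrics}

Our metrics live on $\overline\HH$, whatever $\Omega$ is. Fix a base point $o\in I\setminus\{x_*\}$ off the zippers. Let $S\subset\overline\HH$ be compact, contain no puncture, and have boundary of zero area. We require that every path joining two of $o,\zeta_1,\dots,\zeta_k$ have length at least $1/C$ inside $S$.

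A \emph{class of metrics} $\C=\C(S,\beta)$ consists of the functions $\sigma$ which vanish off $S$, have $R:=\min_S\sigma>0$, and are $\beta R$-Lipschitz on $S$. It is a convex cone, and $\Area(\sigma)=\int\sigma^2$ is comparable to $R^2$.

Let $d_\sigma$ be the distance for $\sigma|dz|$ on the universal cover of $\overline\HH\setminus\{z_j\}$, and put $\ell_\sigma(g)=d_\sigma(o,go)$. Write $g\in F_k$ in reduced form $a_{j_1}^{m_1}\cdots a_{j_q}^{m_q}$. It has $\syl(g)=q$ \emph{syllables} and length $|g|=\sum|m_i|$. We call $g$ \emph{short-winding} if all $|m_i|\le3$.

The lifted zippers cut the cover into sheets indexed by $F_k$, each of diameter at most $CR$. A path from sheet $1$ to sheet $g$ must cross the zippers named by the letters of $g$. So for $x$ in sheet $1$,
\be\label{syll}\ell_\sigma(g)\ge R\syl(g)/C,\qquad d_\sigma(x,gx)\ge R(\syl(g)-1)/C.\ee

\begin{lemma}\label{wind}
On $\U^k$, $\rho(g)$ is a fixed linear combination of matrices $\rho(g')$, whose coefficients have absolute sum at most $\prod_i(Cm_i^2)$. Each $g'$ is short-winding, has $\syl(g')=\syl(g)$, and satisfies $\ell_\sigma(g')\le\ell_\sigma(g)$ for all $\sigma$.
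\end{lemma}

\begin{proof}
For unipotent $A$, the power $A^m$ is quadratic in $m$. When $|m|>3$ we interpolate it from the exponents of the same sign and of size $1,2,3$. So it suffices to show that $\ell_\sigma(g_m)$ is nondecreasing in $m\ge1$, where $g_m=ua^mv$, $a=a_j^{\pm1}$, and $a^m$ is a full syllable.

The element $h=uau^{-1}$ fixes a lifted puncture. The lifted zippers ending there cut the cover into sectors indexed by $\Z$, which $h$ shifts. The boundary points $o,\ ho,\ g_mo,\ hg_mo$ lie in sectors $0,1,m,m+1$. For $m\ge2$, any path from $o$ to $g_mo$ therefore meets its translate by $h$. Exchanging tails gives $\ell_\sigma(g_{m+1})+\ell_\sigma(g_{m-1})\le2\ell_\sigma(g_m)$. A nonnegative concave sequence is nondecreasing.
\end{proof}

Let $\W\subset F_k\setminus\{1\}$ be a finite set containing the generators. We say that $\sigma$ \emph{dominates} $\rho$ if $\log\|\rho(g)\|\le\ell_\sigma(g)$ for all $g\in\W$, in the operator norm. Define
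$$\A(\rho)=\inf\{\Area(\sigma):\sigma\in\C\text{ dominates }\rho\}.$$
This is comparable to $\log^2\max_j\|A_j\|$.

\begin{lemma}\label{words}
Given $\C$ and $\theta>0$, the following holds for all large enough $\W$ and $C_1$. If $\sigma$ dominates $\rho$, $0<\delta\le\frac12$ and $R\ge C_1\log\frac1\delta$, then for all $g\in F_k$ and all $x$ in the cover,
$$\|\rho(g)\|\le e^{(1+\theta)\ell_\sigma(g)+\delta|g|+CR},\qquad|\tr\rho(g)|\le3e^{(1+\theta)d_\sigma(x,gx)+\delta|g|}.$$
\end{lemma}

\begin{proof}
Let $\W$ contain the short-winding words with at most $q$ syllables. Cut each $g'$ of Lemma \ref{wind} into at most $1+\syl(g)/q$ such words. A path from $o$ to $g'o$ visits the intermediate sheets in order, so each cut adds at most $CR$ to the total length. Also $m^2\le C\delta^{-2}e^{\delta|m|}$. Hence, with $C$ independent of $q$,
$$\log\|\rho(g)\|\le\ell_\sigma(g)+\delta|g|+CR+\syl(g)\big(CR/q+\log(C\delta^{-2})\big).$$
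By (\ref{syll}) the last term is at most $\theta\ell_\sigma(g)$ for large $q$ and $C_1$. Applying this to $g^p$ and letting $p\to\infty$ bounds the spectral radius, and so the trace.
\end{proof}

\section{Growth of the determinant}

\begin{thm}\label{growth}
For every class $\C$ and all large enough $\W$, we have on $\U^k$
$$|Z_\eps(\rho)|\le\exp\big(1.58\,\A(\rho)+C(\log\log L)^2\big).$$
\end{thm}

The idea is to add a mass $s^2M$ to the Laplacian, with $M$ adapted to $\sigma$. When $\re s=\pm1$ the resolvent decays faster than the monodromy grows, so the determinant hardly depends on $\rho$. The maximum principle then bounds it at $s=0$.

\begin{proof}
Put $\theta=10^{-3}$ and $\delta=1/\log L$. Let $\sigma$ dominate $\rho$. Scaling $\sigma$ up, at the cost of the second term, we may assume $R\ge C_1\log\log L$ with $C_1$ large. We must show that $\log|Z_\eps|\le1.58\Area(\sigma)$.

In terms of $G$ on the zippers and nodes, $\eps^nZ_\eps$ is a determinant of size $C/\eps$ with entries at most $e^{CR}$. This settles the case where $R\eps$ exceeds a large constant. So assume $R\eps\le C$.

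\medskip\noindent{\bf Step 1. Reduction to the Laplacian.}
The white vertices are the edge midpoints of the \emph{primal} graph on $B_0$ and of the \emph{dual} graph on $B_1$. Split the columns as $K(\rho)=(K_0\ K_1)$. Up to phases these are the two twisted gradients, with zero values on the boundary path and at the root. Let $K_0^\dagger$ be the block transpose of $K_0$ with each nonzero block inverted. Then $K_0^\dagger K_0=\Delta_\rho$ is the twisted Dirichlet Laplacian, and $K_0^\dagger K_1$ vanishes except for one block at each punctured face.

Delete the dual edges which cross zippers. For each $f\in B_1$ choose a unit flow from the root to $f$ in what remains. Summing along these flows gives a matrix $\Pi$ with $\Pi K_1=1$. If the flows follow a spanning tree, then $\binom{K_0^\dagger}\Pi$ is block triangular with respect to this tree and the complementary primal tree. Its determinant then has modulus $1$. Other flows only add combinations of rows of $K_0^\dagger$ to $\Pi$, since the remaining dual cycles enclose no zipper. We use the electrical current flows. For $f$ next to a puncture or a node, the squared norm of such a flow is an effective resistance, at most $C\log L$.

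Next let $\chi$ be a smooth cutoff equal to $1$ near $y_j$, with small support. Subtracting $K(\chi G(\cdot,w_j))v_j$ from $\delta_{w_j}v_j$ is a column operation in (\ref{Zdef}). It leaves $O(\eps^{-2})$ entries of size $O(\eps^2)$. So the new column, divided by $\eps$, has bounded norm.

Multiply the white rows by $\binom{K_0^\dagger}\Pi$, and expand along the columns of $B_1$ which are not next to a puncture or a node. Let $\Delta$ be the scalar Dirichlet Laplacian. We get $|Z_\eps|=|F(0)/F_0(0)|$ for given unit $v_i,\xi_i$, where
$$F(s)=\det\begin{pmatrix}\Delta_\rho+s^2M&K_0^\dagger U_1\\U_2K_0&U_3\end{pmatrix},\qquad F_0(s)=\det(\Delta+s^2M)^3.$$
The border has bounded width, $\|U_i\|\le e^{CR}$, and $M$ is any positive function on $B_0$.

\medskip\noindent{\bf Step 2. The mass.}
Since $\sigma$ vanishes near the punctures, moving them to face centers does not change lengths. Fix a primal vertex $x$ in sheet $1$. Let $\phi_0$ be $d_\sigma(x,\cdot)$, reflected evenly in $\R$ and mollified at scale $\sqrt\eps$; near the punctures it is locally constant. It differs from $d_\sigma(x,\cdot)$ by $O(R\sqrt\eps)$ and has second derivatives $O(R/\sqrt\eps)$.

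Let $\phi_1$ equal $|g|$ on sheet $g$, with its jumps interpolated across a thin wedge along each zipper. Its gradient is $O(1/|z-z_j|)$ in the $j$th wedge and zero elsewhere. Put $\phi=(1+2\theta)\phi_0+2\delta\phi_1$, and for lifted primal vertices $y$ put
$$M_\phi(y)=\sum_{y'\sim y}\big(\cosh(\phi(y')-\phi(y))-1\big).$$

Tile the plane by small squares $\Box$ of fixed size. Let $2\Box$ be the concentric double of $\Box$, and $|\Box|$ its number of points of $2\eps\Z^2$. Set $t_\Box=2\eps(1+4\theta)\sup_{2\Box}\sigma$. If the squares are small enough, depending only on $\C$, then
\be\label{tsum}\sum_\Box|\Box|\,t_\Box^2\le1.01\Area(\sigma).\ee
Let $M=M_0+V$, where $M_0=2\cosh t_\Box-2$ on $\Box$. The term $V$ is $L^{-3}$, plus $C\delta^2\eps^2\sum_j|y-z_j|^{-2}$ on a bounded neighborhood of the zippers.

The increments of $\phi$ along edges are bounded. For bounded $p,q$ we have
\begin{gather*}
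\cosh(p+q)-1\le(1+\theta)(\cosh p-1)+Cq^2,\\
(\cosh p-1)+(\cosh q-1)\le\cosh\sqrt{p^2+q^2}-1.
\end{gather*}
The first separates $\phi_1$ from $\phi_0$, and the second combines the two coordinate directions. They give $M_\phi\le(1-\theta)M$ for every $x$. Since $\Delta^{-1}(y,y)\le C\log L$, we also have
\be\label{Msum}\sum_yM(y)\le CR^2,\qquad\tr(V\Delta^{-1})\le C.\ee

\medskip\noindent{\bf Step 3. Decay of the resolvent.}
We use the method of Combes and Thomas \cite{CT}. Let $\tilde\Delta$ be the Dirichlet Laplacian of the lifted primal graph, and $\E(u)=\langle u,\tilde\Delta u\rangle$. The Green function upstairs is at most the one downstairs, so
\be\label{point}|u(y)|^2\le C\log L\cdot\E(u).\ee
Let $s=a+ib$ with $a\ge1$, and put $\mathcal R_s=(\tilde\Delta+s^2M)^{-1}$. Suppose that a real function $\tilde\phi$ has $M_{\tilde\phi}\le(1-\theta)a^2M$. We claim that $e^{\tilde\phi}\mathcal R_se^{-\tilde\phi}$ has norm at most $|s|/\theta$ from the dual of the energy norm to the energy norm.

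By truncation we may take $\tilde\phi$ bounded. Write $\nabla$ for its increment along an edge $yy'$, taken to be $0$ on edges to the boundary. Put
$$p^2=\sum_{yy'}\cosh^2\tfrac\nabla2\,|u_y-u_{y'}|^2,\qquad q^2=\sum_{yy'}\sinh^2\tfrac\nabla2\,|u_y+u_{y'}|^2,\qquad m^2=\sum_yM|u|^2.$$
Then $p^2\ge\E(u)$ and $q^2\le(1-\theta)a^2m^2$. The form $\langle e^{\tilde\phi}u,\tilde\Delta e^{-\tilde\phi}u\rangle$ has real part $p^2-q^2$, and imaginary part at most $2pq$ in modulus. Therefore
\begin{align*}
\re\,\bar s\langle e^{\tilde\phi}u,(\tilde\Delta+s^2M)e^{-\tilde\phi}u\rangle&\ge a(p^2-q^2)-2|b|pq+a(a^2+b^2)m^2\\
&\ge a\big(|b|m-\sqrt{1-\theta}\,p\big)^2+\theta ap^2\ \ge\ \theta\E(u).
\end{align*}
This proves the claim.

For $t\ge1$ and $p\ge0$ we have $\sinh tp\le te^{(t-1)p}\sinh p$. So we may take $\tilde\phi=(1+C^{-1}\log a)\phi$. With (\ref{point}) this gives
\be\label{decay}|\mathcal R_s(x,y)|\le C|s|\log L\cdot\exp\big(-(1+C^{-1}\log a)(\phi(y)-\phi(x))\big).\ee

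\medskip\noindent{\bf Step 4. The line $\re s=1$.}
We have $\sum_{\syl(g)=j}e^{-\delta|g|}\le(2k/\delta)^j$. By (\ref{syll}) and the choice of $C_1$, it follows that
\be\label{entropy}\sum_ge^{-\theta\ell_\sigma(g)-\delta|g|}\le2,\qquad\sum_{\syl(g)\ge2}e^{-\theta d_\sigma(x,gx)-\delta|g|}\le e^{-R/C}.\ee
So by Lemma \ref{words} and (\ref{decay}), the series $\sum_g\mathcal R_s(x,gy)\rho(g)$ converges for $a\ge1$. It inverts $\Delta_\rho+s^2M$, and hence
$$\frac d{ds}\log\frac{\det(\Delta_\rho+s^2M)}{F_0(s)}=2s\sum_xM(x)\sum_g(\tr\rho(g)-3)\,\mathcal R_s(x,gx).$$
By unipotency the terms with $\syl(g)\le1$ vanish. In the others $\phi(gx)-\phi(x)\ge R/C$, so the extra factor in (\ref{decay}) is at most $a^{-4}$. By Lemma \ref{words}, (\ref{Msum}) and (\ref{entropy}), the derivative has modulus at most
$$C|s|^2a^{-4}R^2e^{-R/C}\log L\le|s|^2a^{-4}.$$
The ratio tends to $1$ as $a\to\infty$. Integrating, its modulus on $a=1$ is at most $e^{1+b^2}$.

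To control the border, apply Step 3 with $\tilde\phi=\phi$. On the edges meeting one sheet, the gradient of $e^{\pm\phi}u$ has squared norm at most $CR^2\log L\cdot\max e^{\pm2\phi}\,\E(u)$, by (\ref{point}) and (\ref{Msum}). Compose $\mathcal R_s$ with the gradient on both sides. The block of this operator from sheet $1$ to sheet $g$ then has norm at most $|s|\exp(CR-(1+2\theta)\ell_\sigma(g)-2\delta|g|)$. Summing against $\|\rho(g)\|$ gives
$$\|K_0(\Delta_\rho+s^2M)^{-1}K_0^\dagger\|\le|s|e^{CR}.$$
Taking a Schur complement, we conclude that $|F/F_0|\le e^{CR+Cb^2}$ on $\re s=1$. By evenness the same holds on $\re s=-1$.

\medskip\noindent{\bf Step 5. The maximum principle.}
Let $\mu_j>0$ be the eigenvalues of $\Delta^{-1}M$. The zeros of $F_0$ are the points $s_j=\pm i\mu_j^{-1/2}$, each taken three times. For each zero multiply $F/F_0$ by $\tan\frac\pi4(s-s_j)$, which has modulus $1$ on $\re s=\pm1$. Multiply also by $e^{Cs^2}$. The result is holomorphic and bounded in the strip, and at most $e^{CR}$ on its sides. Evaluating at $0$ gives
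\be\label{jensen}\log|Z_\eps|\le CR+3\sum_j\vartheta(\mu_j),\qquad\vartheta(\mu)=2\log\coth\frac\pi{4\sqrt\mu}.\ee

\medskip\noindent{\bf Step 6. Counting eigenvalues.}
The function $\vartheta$ is increasing and Lipschitz, and $\vartheta(\mu)\le\log(1+2\mu)$. By (\ref{Msum}), replacing $M$ by $M_0$ lowers the sum by at most $C$.

We now use Neumann bracketing on the boundedly many squares with $t_\Box>0$, extending functions by zero. Requiring mean zero on each square costs boundedly many eigenvalues. Each is at most $CR^2\log L$, so together they contribute at most $CR$. By the min-max principle the others are bounded by the numbers $M_0/E$, where $E$ runs over the nonzero Neumann eigenvalues of the squares.

For an $m_1\times m_2$ array these eigenvalues are $E(\pi p/m_1,\pi q/m_2)$, with $0\le p<m_1$, $0\le q<m_2$ and $E(u,v)=4-2\cos u-2\cos v$. The terms with $pq=0$ contribute $O(t_\Box/\eps)=O(R)$. By monotonicity the rest contribute at most $|\Box|J(t_\Box)$, where
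\be\label{Jdef}J(t)=\frac1{\pi^2}\int_0^\pi\!\!\int_0^\pi\vartheta\Big(\frac{2\cosh t-2}{E(u,v)}\Big)\,du\,dv.\ee
In the appendix we show that $J(t)\le0.52t^2$. So (\ref{tsum}) and (\ref{jensen}) give $\log|Z_\eps|\le CR+1.576\Area(\sigma)$. Since $R$ is large, the theorem follows.
\end{proof}

\section{Reducing curves to webs}

A \emph{curve system} $\gamma$ is a finite family of closed curves, given by cyclically reduced words, together with $n$ arcs from black to white nodes, given by reduced words. Its trace $\Tr_\gamma\in\F$ is the product of the factors $\tr\rho(g)$ and $\xi_i\rho(g)v_j$. Let $|\gamma|$ be $n$ plus the total word length.

Let $\ell_\sigma(\gamma)$ be the sum of $\ell_\sigma(g)$ over the arcs and of $\lim_p\ell_\sigma(g^p)/p$ over the closed curves. Put
$$\LL(\gamma)=\sup_{\sigma\in\C}\ell_\sigma(\gamma)/\sqrt{\Area(\sigma)}.$$
Thus $\LL^2$ is an extremal length, and $\LL(\gamma)\le C|\gamma|$.

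We call $\gamma$ short-winding if its words are, and if each closed curve has at least two syllables, read cyclically. The zippers cut a drawing of $\gamma$ into oriented \emph{chords} of the slit domain, which is a disk.

\subsection{The cost of a crossing}

Resolving all crossings separately is too expensive for our purposes. The next lemma exploits cancellations between the resolutions. Let $\varphi=(1+\sqrt5)/2$.

\begin{lemma}\label{golden}
If $\gamma$ has a drawing with $p$ chords and $m$ crossings, then $\|\Tr_\gamma\|_\kappa\le\varphi^m\exp(\kappa p^2+Cp^{7/4})$.
\end{lemma}

\begin{proof}
Consider first a permutation $w$ of $q$ coherently oriented strands, with $l$ inversions. The basic skein relation reads $s_i=1-H_i$, where $s_i$ is a simple transposition and $H_i$ is a double-Y. Call a product $H_jH_{j-1}\cdots H_i$ a \emph{row}. We claim that $w$ is a signed sum of at most $q!$ products of at most $q$ rows, each product having at most $l$ factors $H$.

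Write $w=w's_{q-1}\cdots s_j$, where $w'\in S_{q-1}$ has $l-(q-j)$ inversions. Expand the last factors from the left, stopping at the first choice of $1$:
$$s_{q-1}\cdots s_j=\pm H_{q-1}\cdots H_j+\sum_{i=j}^{q-1}\pm(H_{q-1}\cdots H_{i+1})(s_{i-1}\cdots s_j).$$
The two brackets commute, and the second can be absorbed into $w'$. The claim follows by induction.

Fix the incoming colors of a row of length $r$. One strand runs along the row. Its color must differ from that of each strand it meets, and it then continues with either of the two colors. Count partial colorings by the color of this strand. Each step replaces one of the three counts by the sum of the other two. So the two largest counts $(x,y)$ become at most $(x+y,x)$, and the row has at most $3\varphi^r$ colorings. For given incoming colors, the webs in the expansion of $w$ thus have at most $q!\,3^q\varphi^l$ colorings in total.

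The trace of a chord diagram depends only on its pairing, so we may redraw it. Divide the boundary into $B=\lceil p^{1/4}\rceil$ arcs, each with at most $2p/B+1$ endpoints. In a thin strip along each arc, draw the chords with both ends on that arc and reorder the others. Do this so that, outside the strips, the chords from one given arc to another form a parallel bundle. Two bundles cross once if their four arcs are distinct and alternate, and are disjoint otherwise. Chords in crossing bundles had to cross in the original drawing. So there are at most $m$ crossings outside the strips.

The strips contain $O(p^2/B)$ crossings. Resolving these and coloring all resulting edges gives a factor $\exp(Cp^2/B)$. Each chord passes through at most $B^2$ bundle crossings, so coloring the segments between them gives a factor $\exp(CpB^2)$. Each bundle crossing is a permutation of coherently oriented strands. Together they give a factor at most $(3p)^{pB^2}\varphi^m$. Now apply (\ref{planarnorm}).
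\end{proof}

\subsection{The number of crossings}

Fix a real point $x_0\ne o$ off the zippers. Let $r(z)$ be the least of $|z-z_j|$, $|z-x_0|$ and $1/|z|$. For small $r$ let $S_r=\{z\in\overline\HH:r(z)\ge r\}$. The point $x_0$ will be needed for conformal invariance.

\begin{lemma}\label{cross}
Let $\C=\C(S_r,\beta)$, with $r$ small enough and then $\beta$ large enough. Every short-winding $\gamma$ has a drawing with $|\gamma|$ chords and at most $\frac{1.01}\pi\LL(\gamma)^2+C|\gamma|$ crossings.
\end{lemma}

\begin{proof}
Close up each nontrivial arc by appending a generator different from those of its first and last letters. This raises $\LL$ by at most $C$. Reopening the curves and adding the trivial arcs changes boundedly many chords. So we may assume that $\gamma$ consists of closed curves.

Take a hyperbolic metric in which the zippers are geodesics, and draw $\gamma$ along geodesics, perturbing those which are covered more than once. There are at most $\frac12i(\gamma)+|\gamma|$ crossings. Here $i(\gamma)$ is the number of $F_k$-orbits of ordered pairs of lifts whose ends are linked. We bound $i(\gamma)$ by intersecting two random drawings.

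A \emph{representative} of $\gamma$ consists of, for each word $g$, a piecewise smooth loop homotopic to some $g^p$, with weight $1/p$. Lengths and crossings are counted with these weights, which does not change $i(\gamma)$. The set $\{\sigma\in\C\cup\{0\}:\|\sigma\|_2\le1\}$ is convex and compact. Given $\theta>0$, the minimax theorem provides a random representative whose mean length measure $\mu$ on $S_r$ satisfies
\be\label{minimax}\int\sigma\,d\mu\le(1+\theta)\LL\,\|\sigma\|_2\qquad\text{for all }\sigma\in\C.\ee

Fix a small $r_0$, independent of $r$. A \emph{visit} is an excursion into $\{r(z)<r_0\}$ which reaches $\{r(z)\le4r\}$. For large $\beta$ we may use (\ref{minimax}) with $\sigma=|z-x_0|^{-1}+\sum_j|z-z_j|^{-1}$. This metric has area $O(\log\frac1r)$ and gives each visit length at least $\log\frac{r_0}{4r}$. So the mean number of visits is $O(\LL/\sqrt{\log(1/r)})$, with a constant independent of $r$.

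Now move the representative by $z\mapsto z+\chi(z)\mathbf u$. The cutoff $\chi$ is $0$ off $S_r$ and $1$ on $S_{2r}$. The random vector $\mathbf u$ has a smooth density $\nu$ supported in $\HH$, very near $0$. Let $f=\nu*\mu$ and $\check\nu(z)=\nu(-z)$. For large $\beta$, independent of $\gamma$, the function $\check\nu*f+\theta|S_r|^{-1/2}\|f\|_2$ on $S_r$ belongs to $\C$. Using it in (\ref{minimax}) gives $\|f\|_2\le(1+\theta)^2\LL$.

Take two independent copies of the moved representative. At $z\in S_{3r}$ let $m_z(du)$ be the mean density of length in direction $u$; its total mass is $f(z)$. By the area formula, the mean density of crossings at $z$ is
$$\iint|\sin(u-u')|\,m_z(du)\,m_z(du')\le\frac2\pi f(z)^2.$$
The inequality holds because $|\sin|$ has mean $2/\pi$ and all its other Fourier coefficients are nonpositive.

Linked lifts must meet. If they do not meet over $S_{3r}$, they meet during a pair of visits. Each pair of visits accounts for at most $7$ orbits of linked lifts. Indeed, near $x_0$ or $\infty$ it determines the orbit. Near a puncture it determines the pair up to a relative shift of the sectors of Lemma \ref{wind}. The two ends of a short-winding lift lie in sectors at most $3$ apart, so at most $7$ shifts are linked. Altogether
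$$i(\gamma)\le\Big(\frac2\pi(1+\theta)^4+O\Big(\frac1{\log(1/r)}\Big)\Big)\LL^2,$$
and we take $\theta$ and $r$ small.
\end{proof}

\subsection{Bounding the web coefficients}

We need the Ohsawa--Takegoshi--Manivel theorem \cite{Man}, \cite[Theorem 4.1]{Dem} in the following form. Let $\Xi:\CC^d\to\CC^e$ be a polynomial map, and suppose that $\mathcal X=\{\Xi=0,\ \wedge^ed\Xi\ne0\}$ is dense in $\{\Xi=0\}$. Let $\Psi$ be smooth and plurisubharmonic on $\CC^d$. Then a holomorphic $f$ on $\mathcal X$ has an entire extension $F$ with
\be\label{OT}\int_{\CC^d}|F|^2e^{-2\Psi}(2+|Y|)^{-C}\le C\int_{\mathcal X}|f|^2e^{-2\Psi}|\wedge^ed\Xi|^{-2},\ee
provided the right side is finite. The constant $C$ depends only on $\Xi$. (In the cited theorem, take trivial bundles of ranks $e$ and $1$ with weights $u=C\log(2+|Y|^2)$ and $2\Psi+(e+1)u$.)

\begin{thm}\label{coeff}
Let $\C$ be as in Lemma \ref{cross} and let $\W$ be arbitrary. There are $\kappa,C>0$ such that for all $f\in\F$,
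$$\|f\|_\kappa\le C\sup_{\rho\in\U^k}|f(\rho)|e^{-1.6\A(\rho)}.$$
\end{thm}

\begin{proof}
Normalize the supremum to $1$. Embed $\U^k$ in the space of tuples of matrices $Y=(Y_g)_{g\in\W}$ by $Y_g=\rho(g)$. The definition of $\A$ makes sense for all $Y$. Lengths are concave in $\sigma$ and $\|\sigma\|_2$ is convex. So $\sqrt\A$ is a convex, nondecreasing, homogeneous function of the numbers $\log^+\|Y_g\|$. In particular it is plurisubharmonic and Lipschitz.

Let $\Psi_0=1.6\,q_T(\sqrt\A)$, where $q_T(x)=x^2$ for $x\le T$ and $q_T(x)=2Tx-T^2$ for $x>T$. Since $f$ is a polynomial, $|f|\le e^{\Psi_0}$ on $\U^k$ when $T$ is large. On unit balls $\Psi_0$ oscillates by at most $C\log(2+|Y|)$, uniformly in $T$.

Let $\Xi$ consist of the nonleading coefficients of the characteristic polynomials of the $Y_{a_j}-1$, and of the equations expressing the other $Y_g$ through the $Y_{a_j}$ and their adjugates. Then $\mathcal X$ is a product of regular nilpotent orbits. On each factor the measure $|\wedge^ed\Xi|^{-2}$ is homogeneous and conjugation invariant. Such a measure is finite on bounded sets by the theorem of Deligne and Ranga Rao \cite{Rao}, so it has polynomial growth.

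Apply (\ref{OT}) to each component of $f$, with $\Psi$ a mollification of $\Psi_0+C\log(2+|Y|^2)$. By the mean value inequality we obtain an extension with
$$|F(Y)|\le C(2+|Y|)^Ce^{\Psi_0(Y)}\le C(2+|Y|)^Ce^{1.6\A(Y)},$$
where $C$ does not depend on $T$ or $f$. The first bound shows that $F$ is a polynomial. Averaging over $\mathrm{SU}(3)$ makes it invariant.

Write $F=\sum F_{\mathbf d}$, a finite sum over multidegrees $\mathbf d=(d_g)$. Put
$$\LL_{\mathbf d}=\sup_{\sigma\in\C}\sum_gd_g\ell_\sigma(g)\big/\sqrt{\Area(\sigma)},$$
which is comparable to $\sum d_g$. Use Cauchy's estimate on $\|Y_g\|\le e^{\ell_\sigma(g)}$, with $\sigma$ extremal and $\sqrt{\Area(\sigma)}=\LL_{\mathbf d}/3.2$. It gives
\be\label{cauchy}\sup_{\|Y_g\|\le1}|F_{\mathbf d}|\le C\exp\big(-\LL_{\mathbf d}^2/6.4+C\LL_{\mathbf d}\big).\ee

Let $q=n+\sum d_g$. Polarization turns $F_{\mathbf d}$ into an invariant endomorphism of $(\CC^3)^{\otimes q}$, whose norm also satisfies (\ref{cauchy}). By Schur--Weyl duality it is the image of an element of $\CC[S_q]$ with the same norm in the regular representation. The coefficients of that element are bounded by this norm. Hence on $\U^k$, $F_{\mathbf d}$ is a combination of $q!$ traces $\Tr_\gamma$, with coefficients bounded as in (\ref{cauchy}).

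Each $\gamma$ is obtained by concatenating $d_g$ copies of each $g$. So $\LL(\gamma)\le\LL_{\mathbf d}$ and $|\gamma|\le Cq$. Closed curves with at most one syllable are factors $3$. Apply Lemma \ref{wind} to the other words; for closed curves its monotonicity is used on their powers. At a cost $C^q$ we may then assume that $\gamma$ is short-winding. Lemmas \ref{golden} and \ref{cross} now give
$$\big\|F_{\mathbf d}|_{\U^k}\big\|_\kappa\le C\exp\Big(\Big(\frac{1.01\log\varphi}\pi-\frac1{6.4}+C\kappa\Big)\LL_{\mathbf d}^2+C\LL_{\mathbf d}^{7/4}\Big).$$
We have $1.01\log\varphi/\pi<0.155$ and $1/6.4>0.156$. So for small $\kappa$ the sum over $\mathbf d$ converges.
\end{proof}

\section{Scaling limit}\label{limit}

Choose $\C$ as in Lemma \ref{cross}, and then $\W$ large enough for Theorem \ref{growth}.

\begin{lemma}\label{interp}
Suppose that $f\in\F$ satisfies $|f|\le CL^{-a}$ on a fixed neighborhood of $\rho=1$, with $a>0$, and $|f|\le\exp(1.59\A+C(\log\log L)^2)$ everywhere. Then $\sup|f|e^{-1.6\A}$ and $\|f\|_\kappa$ are at most $CL^{-a'}$, with $a'>0$ independent of $f$ and $L$.
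\end{lemma}

\begin{proof}
The matrices $1+tN_j$ are unipotent for all $t\in\CC$. Apply the three circles theorem to $t\mapsto f(1+tN)$ with radii $e^{-u},1,e^u$, where $u=C(1+\sqrt{\A(\rho)})$. The inner circle lies in the given neighborhood, and $\A\le Cu^2$ on the outer one. This gives $|f(\rho)|\le CL^{-a/3}e^{C\A(\rho)}$.

Take the geometric mean of this bound, with a small fixed weight, and the second hypothesis. Since $(\log\log L)^2=o(\log L)$, we get $|f|\le CL^{-a'}e^{1.6\A}$. Now use Theorem \ref{coeff}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose first that $\Omega=\HH$, and write $Z_{\eps,L}$ for $Z_\eps$. By Lemma \ref{local} and Theorem \ref{growth}, Lemma \ref{interp} applies to $Z_{\eps,L}-Z_{\eps,L'}$ for $L\le L'\le2L$. It also applies to $Z_{\eps,L}-Z_{\eps',L'}$ for $\eps/2\le\eps'\le\eps$, with $L,L'$ the smallest allowed values.

Summing over dyadic scales shows that the limit $L\to\infty$ exists. It also shows that $Z_{\eps,L}$ converges as $\eps\to0$, at a rate $\eps^\alpha$ and uniformly in $L$. The convergence holds both in $\|\cdot\|_\kappa$ and in the weighted supremum norm. The limit is the analytic continuation of $Z$. We have $|\Tr_\lambda(c)|\le\col(\lambda)$ and $Z(c)\ne0$. So Lemma \ref{finite} gives the two estimates and the formula for $\Prob$.

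Now let $\Omega$ be bounded. We compare it with the half-plane model whose nodes and punctures are the images under $\psi$, and whose zippers are close to the $\psi(\zeta_j)$. Call its determinant $Z'_\eps$, and choose $\C$ with $x_0=x_*$. Let $\chi\ge0$ be a smooth cutoff, equal to $1$ near the compact set $\R\setminus\psi(I)$ and supported close to it. For small $t>0$ the map
$$h(z)=\psi^{-1}(z+it\chi(z))$$
is smooth on $\overline\HH$ and $1.005$-quasiconformal. It agrees with $\psi^{-1}$ near the zippers, the base point and $\infty$.

For $\sigma\in\C$ put $\sigma'=(\sigma\circ h)\|Dh\|$. This vanishes near $\infty$, since $\sigma$ vanishes near $x_*$. When $r$ is small these metrics all belong to one class $\C'$ for the second model. They satisfy $\ell_{\sigma'}\ge\ell_\sigma$ and $\Area(\sigma')\le1.005\Area(\sigma)$. Thus $\A'\le1.005\A$. For large $\W$, Theorem \ref{growth} therefore bounds both $Z_\eps$ and $Z'_\eps$ as Lemma \ref{interp} requires. With Lemma \ref{local} we get
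$$\Big\|Z_\eps-\prod_j\psi'(y_j)\,Z'_\eps\Big\|_\kappa\le C\eps^\alpha,$$
and likewise in the weighted supremum norm. So the two models have the same limiting law, and the estimates hold in $\Omega$.

Finally, let $h$ be a M\"obius map between two half-plane configurations. The same comparison applies, with $x_0=h(\infty)$ if this is finite, and with the zippers and base point chosen to avoid it. The two functions $Z$ are proportional, so the two laws agree. This proves conformal invariance and independence of the root.
\end{proof}

\section{Appendix: the lattice integral}

\begin{lemma} The function (\ref{Jdef}) satisfies $J(t)\le0.52t^2$ for all $t\ge0$.\end{lemma}

\begin{proof}
Let $D(x)$ be the distribution function of $E(u,v)$ for uniform $u,v$. By symmetry $D(8-x)=1-D(x)$, so $D(4)=\frac12$. In the coordinates $p=2\sin\frac u2$, $q=2\sin\frac v2$ we have $E=p^2+q^2$, and the density increases along rays. Hence $D(x)/x$ increases on $(0,4]$.

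Thus $D(x)-x/8$ is nonpositive on $[0,4]$ and odd about $4$. Integrating by parts, $\int f\,dD\le\frac18\int_0^8f$ for convex $f$.

Put $M=2\cosh t-2$. The function
$$\vartheta(M/x)=4\sum_{j\text{ odd}}\frac1j\exp\Big(-\frac{j\pi}2\sqrt{x/M}\Big)$$
is convex in $x$. Integrating it over $(0,\infty)$ gives
$$J(t)\le\frac{7\zeta(3)}{2\pi^2}M<0.427M.$$
For $t\le\frac32$ we have $M\le1.203t^2$, which suffices.

For larger $t$ we use $\vartheta(\mu)\le\log(1+16\mu/\pi^2)$, which follows from $\sinh y\ge y$. Concavity of the logarithm gives
$$J(t)\le\frac18\int_0^8\log\frac{x+16M/\pi^2}x\,dx\le\log\Big(4+\frac{16M}{\pi^2}\Big)-\log8+1.$$
At $t=\frac32$ the right side is less than $1.05$, while $0.52t^2=1.17$. Its derivative is at most $1$, so it stays below $0.52t^2$ for $t\ge\frac32$.
\end{proof}

\end{document}
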